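\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Val}{\mathrm{val}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\title{On carries, skew corners and matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What would a proof of $\omega=2$ using abelian groups say about sets of integers? Pratt showed that two kinds of such proofs would produce large equilateral trapezoid-free triples in $\Z_n$, and hence large skew corner-free sets. His arguments rely on arithmetic removal and on slice rank. We replace both by one observation: if the elements of a simultaneous triple product construction are used as digits, then a solution of its defining equation has no carries.

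This gives short, elementary proofs of both theorems in their strong, trapezoid-free forms. The first extends to every finite abelian group and every bound $\omega<3$. Its conclusion therefore holds unconditionally, which disproves the weakest of Pratt's conjectures. For the skew corner forms alone we also give a one-paragraph proof by counting binary digits.
\end{abstract}

\section{Introduction}

Let $\omega$ be the infimum of the numbers $\tau$ for which two $n\times n$ matrices can be multiplied with $O(n^\tau)$ arithmetic operations. A recent preprint \cite{openai} proves $\omega\le 9/4$ over $\mathbb C$, and the central question is whether $\omega=2$. The group-theoretic approach of Cohn and Umans \cite{cu} and of Cohn, Kleinberg, Szegedy and Umans \cite{cksu} bounds $\omega$ using subsets of a finite group with the \emph{simultaneous triple product property} (STPP). Abelian groups of bounded exponent cannot give $\omega=2$ in this way \cite{bccgnsu}, but that obstruction does not apply to large cyclic groups.

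Pratt \cite{pratt} proposed a route to further obstructions. He defined a quantity $\Val(G)$, the largest number of solutions to $a+b+c=0$ in an \emph{equilateral trapezoid-free} triple of subsets of $G$ (Definition~\ref{def:val}). It lies between $|G|$ and $|G|^{3/2}$. He conjectured that $\Val(\Z_n)\le O(n^{1+\varepsilon})$ for every $\varepsilon>0$, and proved that sufficiently good STPP constructions would contradict this. We give simpler proofs of his results, in the following form.

\begin{theorem}\label{thm:one}
If an STPP construction in some finite abelian group proves $\omega<3$, then $\Val(\Z_n)\ge\Omega(n^{1+c})$ for some $c>0$.
\end{theorem}

\begin{theorem}\label{thm:two}
If the two families conjecture \cite[Conjecture 4.7]{cksu} holds, then $\Val(\Z_n)\ge\Omega(n^{4/3-\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

Theorem~\ref{thm:two} is \cite[Theorem 4.7]{pratt}. Theorem~\ref{thm:one} contains \cite[Theorem 4.4 and Corollary 4.5]{pratt}, which assume constructions reaching $\omega=2$, either in the groups $\Z_q^\ell$ with $q$ a prime power or in groups with boundedly many cyclic factors. The case of arbitrary abelian groups was left open in \cite[Remark 4.6]{pratt}. Our weaker hypothesis is already met in a group of order $140$, so Pratt's conjecture on $\Val(\Z_n)$ is false (Corollary~\ref{cor:false}).

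The difficulty in both theorems is to get from a product of $r$ cyclic groups to a single one. The usual embedding enlarges the group by a factor of $3^r$. Taking direct powers does not dilute this loss, since $G^h$ has $rh$ factors. For the first theorem, Pratt outweighs the loss using the removal lemma of Fox and Lov\'asz \cite{fl} and H\"older's inequality. For the second, he shows that it is negligible using the slice rank bounds of \cite{bccgnsu}. We instead take powers by writing $h$-digit numbers in each of the same $r$ coordinates. The loss is then $3^r$ for every $h$, and it disappears into the implied constant.

\subsection{The skew corners problem}

A \emph{skew corner} consists of points $(x,y),(x,y+\delta),(x+\delta,y')$ with $\delta\ne0$. Write $s(n)$ for the largest size of a subset of $[n]^2$ containing none. Since $s(n)\ge\Val(\Z_n)$, the theorems above imply the two results stated in Pratt's introduction.

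\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{pratt}}]\label{thm:skew}\leavevmode
\begin{enumerate}
\item If $s(n)\le O(n^{1+\varepsilon})$ for every $\varepsilon>0$, then STPP constructions in the groups $\Z_q^\ell$, with $q$ a prime power, cannot give $\omega=2$.
\item If $s(n)\le O(n^{4/3-\varepsilon})$ for some $\varepsilon>0$, then the two families conjecture fails.
\end{enumerate}
\end{theorem}

Both hypotheses have since been refuted. Pohoata and Zakharov \cite{pz} proved $s(n)\ge\Omega(n^{5/4})$, and Beker \cite{beker} proved $s(n)\ge n^{2-o(1)}$ using spheres in high dimension. Beker's construction is the shortest earlier proof of Theorem~\ref{thm:skew} that we know. Proposition~\ref{prop:binary} shortens this route too: it uses one explicit set of integer pairs, with no pigeonholing, embedding or choice of parameters.

However, a lower bound on $s(n)$ gives no lower bound on $\Val(\Z_n)$. These constructions therefore do not recover Pratt's theorems in their strong forms, for which we know of no earlier proofs but his.

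\subsection{Paper overview}

Section~\ref{sec:bg} contains the definitions from \cite{cksu}. Section~\ref{sec:digits} contains the digit argument (Proposition~\ref{prop:digits}), from which Theorem~\ref{thm:one} is immediate. Section~\ref{sec:app} proves Theorems~\ref{thm:one} and~\ref{thm:two}, and Section~\ref{sec:relax} treats skew corners. Every result that we use from the cited papers is proved here.

\section{Background}\label{sec:bg}

All groups are abelian and written additively.

\begin{definition}[\cite{cksu}]
An \emph{STPP construction} is a finite family of triples $(X_i,Y_i,Z_i)$ of nonempty finite subsets of a group such that the equation
\begin{equation}\label{eq:stpp}
(x-y)+(y'-z)+(z'-x')=0,
\end{equation}
with $(x,y)\in X_i\times Y_i$, $(y',z)\in Y_j\times Z_j$ and $(z',x')\in Z_k\times X_k$, has only the \emph{trivial} solutions, those with $i=j=k$, $x=x'$, $y=y'$ and $z=z'$. Its \emph{volume} is $V=\sum_i|X_i||Y_i||Z_i|$.
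\end{definition}

The bound on $\omega$ \emph{proved by} a construction in a finite group $G$ is the one read off from the inequality
\begin{equation}\label{eq:omega}
\sum_i(|X_i||Y_i||Z_i|)^{\omega/3}\le|G|
\end{equation}
of \cite[Theorem 5.5]{cksu}. Thus a construction proves $\omega<3$ exactly when $V>|G|$. In particular, any family of constructions that gives $\omega=2$ has a member with $V>|G|$.

\begin{definition}[\cite{cksu}]\label{def:sdpp}
Pairs $(P_i,Q_i)_{i\in[N]}$ of nonempty subsets of a group have the \emph{simultaneous double product property} (SDPP) if
\begin{enumerate}
\item for each $i$, the differences $p-q$ with $(p,q)\in P_i\times Q_i$ are distinct, and
\item $P_i-Q_i$ is disjoint from $P_k-Q_j$ for all $i,j,k$ with $j\ne k$.
\end{enumerate}
\end{definition}

\begin{conjecture}[Two families, {\cite[Conjecture 4.7]{cksu}}]\label{conj:two}
For infinitely many $N$, some abelian group of order at most $N^{2+o(1)}$ contains $N$ pairs with the SDPP such that $|P_i||Q_i|\ge N^{2-o(1)}$ for all $i$.
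\end{conjecture}

\section{Equilateral trapezoid-freeness in cyclic groups}\label{sec:digits}

Given $A,B,C\subseteq G$, regarded as three separate vertex classes, a \emph{triangle} is a triple $(a,b,c)\in A\times B\times C$ with $a+b+c=0$. Two vertices are \emph{neighbors} if some triangle contains both.

\begin{definition}[{\cite[Definition 3.2]{pratt}}]\label{def:val}
The triple $(A,B,C)$ is \emph{equilateral trapezoid-free} if any two vertices in different classes have at most one common neighbor in the remaining class. The largest number of triangles in such a triple is $\Val(G)$.
\end{definition}

We first recall how this is related to the STPP.

\begin{proposition}[{\cite[Proposition 3.3]{pratt}}]\label{prop:val}
If a finite group $G$ has an STPP construction of volume $V$, then $\Val(G)\ge V$.
\end{proposition}
\begin{proof}
Let $A=\bigcup_i(X_i-Y_i)$, $B=\bigcup_i(Y_i-Z_i)$ and $C=\bigcup_i(Z_i-X_i)$. An element $x-y$ of $A$ determines $i$, $x$ and $y$, as we see by taking $j=k$ and $z=z'$ in \eqref{eq:stpp}. By cyclic symmetry, representations in $B$ and $C$ are unique too. By the STPP, the triangles are exactly the $V$ triples $(x-y,\,y-z,\,z-x)$ with $(x,y,z)\in X_i\times Y_i\times Z_i$ for some $i$. Hence the only possible common neighbor of $x-y\in A$ and $y'-z\in B$ is $z-x$. The other two pairs of classes are symmetric.
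\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:digits}
Suppose that $G=\Z_{m_1}\times\dots\times\Z_{m_r}$ has an STPP construction of volume $V$. If $h\ge1$ and $n\ge3^r|G|^h$, then $\Z_n$ has an STPP construction of volume $V^h$.
\end{proposition}
\begin{proof}
Write $G=\Z^r/D\Z^r$ with $D=\operatorname{diag}(m_1,\dots,m_r)$, and replace each element of $G$ by its representative in $\prod_s[0,m_s)$. For each word $w=(w_0,\dots,w_{h-1})$ of indices, put
\[
X_w=X_{w_0}+DX_{w_1}+\dots+D^{h-1}X_{w_{h-1}}\subseteq\Z^r,
\]
and define $Y_w$ and $Z_w$ in the same way. In coordinate $s$ this is an expansion in base $m_s$. So the digits are unique, the sets lie in the box $\prod_s[0,m_s^h)$, and $\sum_w|X_w||Y_w||Z_w|=V^h$.

For these sets, equation \eqref{eq:stpp} reads
\[
e_0+De_1+\dots+D^{h-1}e_{h-1}=0,
\]
where $e_t$ is the left side of \eqref{eq:stpp} formed from the six digits in position $t$. Reducing modulo $D\Z^r$ shows that the digits in position $0$ solve \eqref{eq:stpp} in $G$, so they form a trivial solution. They therefore cancel in pairs, and $e_0=0$ \emph{in $\Z^r$}: nothing is carried. Cancel $D$ and repeat. The solution is trivial in every position, so the three words agree and $x=x'$, $y=y'$, $z=z'$. Thus we have an STPP construction in $\Z^r$.

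To pass to $\Z_n$, let $M_s=3m_s^h$ and use the usual linear map
\[
\varphi(v)=v_1+M_1v_2+\dots+M_1\cdots M_{r-1}v_r.
\]
If $v\ne0$ and $|v_s|<M_s$ for all $s$, then $0<|\varphi(v)|<M_1\cdots M_r\le n$. The bounds $|v_s|<M_s$ hold for a difference of two points of the box, and also for the left side of \eqref{eq:stpp}, which is a sum of three such differences. So $\varphi$ modulo $n$ is injective on the box and creates no new solutions of \eqref{eq:stpp}.
\end{proof}

\begin{corollary}\label{cor:transfer}
If a nontrivial finite group $G$ has an STPP construction of volume $|G|^\gamma$, then $\Val(\Z_n)\ge\Omega(n^\gamma)$, where the constant depends only on $G$ and $\gamma$.
\end{corollary}
\begin{proof}
For large $n$, let $h$ be the largest integer with $3^r|G|^h\le n$. Propositions~\ref{prop:val} and~\ref{prop:digits} give $\Val(\Z_n)\ge|G|^{h\gamma}\ge\bigl(n/(3^r|G|)\bigr)^\gamma$.
\end{proof}

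\begin{remark}
Arguing upward from the last digit is an old device. Beker \cite[Section 2]{beker} applies it to skew corner-free sets, and K\'arolyi and Solymosi \cite{ks} apply it to what they call carry-free alphabets. For a single triple, the digit step above is an instance of the lemma of Cohn and Umans on group extensions \cite[Lemma 2.2]{cu}. The map $\varphi$ is the one used in \cite{pratt}. The point here is that every STPP construction is automatically carry-free, so that one can take powers before applying $\varphi$ without adding coordinates.
\end{remark}

\section{Lower bounds on $\Val(\Z_n)$ and their applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The construction has volume $V>|G|$, which forces $G$ to be nontrivial. Apply Corollary~\ref{cor:transfer} with $\gamma=\log V/\log|G|>1$.
\end{proof}

\begin{corollary}\label{cor:false}
There is $c>0$ such that $\Val(\Z_n)\ge\Omega(n^{1+c})$. Hence \cite[Conjecture 4.1]{pratt} is false.
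\end{corollary}
\begin{proof}
We use the example of \cite[Proposition 5.2]{cksu}. In $\Z_4\times\Z_5\times\Z_7$, let $U_s$ be the set of nonzero elements of the $s$th factor, and take the triples $(U_1,U_2,U_3)$ and $(U_2,U_3,U_1)$.

Each bracket in \eqref{eq:stpp} has exactly one zero coordinate. According as its index is $1$ or $2$, this is coordinate $3$ or $1$ for the first bracket, $1$ or $2$ for the second, and $2$ or $3$ for the third. In a solution, a coordinate that vanishes in two brackets vanishes in all three, which this list excludes. So the zero coordinates are $(3,1,2)$ or $(1,2,3)$, meaning that $i=j=k$. Then $x-x'$, $y'-y$ and $z'-z$ lie in different factors, so each is zero. This is therefore an STPP construction, and its volume is $2\cdot3\cdot4\cdot6=144>140$.
\end{proof}

\begin{remark}
For every $\tau$, Proposition~\ref{prop:digits} raises $\sum_i(|X_i||Y_i||Z_i|)^{\tau/3}$ to the $h$th power. If this sum exceeds $|G|$, then its $h$th power eventually exceeds $3^r|G|^h$. So any bound $\omega<\tau$ proved by \eqref{eq:omega} in an abelian group is also proved in a cyclic group. Pratt \cite[Section 4]{pratt} credits Umans with the corresponding fact for Conjecture~\ref{conj:two}.
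\end{remark}

For Theorem~\ref{thm:two} it remains to turn pairs into triples. Pratt follows \cite{cksu} and does this in $G^3$. One extra cyclic factor is enough. The construction below is a group-theoretic counterpart of the tensor separation step in \cite[Proposition 3.1]{openai}; see \cite[Section 2]{li} for variants of that step and its roots in asymmetric hashing.

\begin{proposition}\label{prop:sdpp}
Suppose that $(P_i,Q_i)_{i\in[N]}$ have the SDPP in a finite group $G$, and that $|P_i||Q_i|\ge L$ for all $i$. Then $G\times\Z_{2N}$ has an STPP construction of volume at least $L\cdot s(N)$.
\end{proposition}
\begin{proof}
Let $S\subseteq[N]^2$ be skew corner-free of size $s(N)$, with columns $S_i=\{t:(i,t)\in S\}$. For each nonempty column put
\[
X_i=P_i\times\{i\},\qquad Y_i=Q_i\times\{0\},\qquad Z_i=\{0\}\times S_i.
\]
The volume is at least $L|S|$. The two coordinates of \eqref{eq:stpp} say that
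\[
p-q=p'-q'\qquad\text{and}\qquad i-k=t-t',
\]
where $(p,q)\in P_i\times Q_i$, $(q',t)\in Q_j\times S_j$ and $(t',p')\in S_k\times P_k$. The second equation holds in $\Z$, because its sides differ by less than $2N$. The first equation gives $j=k$, by condition 2 of Definition~\ref{def:sdpp}. With $\delta=i-j$, the set $S$ now contains $(j,t')$, $(j,t'+\delta)$ and a point in column $j+\delta=i$. Hence $\delta=0$, so $i=j$ and $t=t'$. Finally, condition 1 gives $p=p'$ and $q=q'$.
\end{proof}

We combine this with Beker's bound, which takes the place of the Behrend-type corner-free sets in Pratt's proof. We include Beker's argument for completeness.

\begin{proposition}[\cite{beker}]\label{prop:beker}
$s(N)\ge N^{2-o(1)}$.
\end{proposition}
\begin{proof}
Fix $d$ and let $m=\lfloor N^{1/d}/2\rfloor$. On pairs $u,v\in[m]^d$, the quantity $(\|u\|^2,\langle u,v\rangle)$ takes at most $d^2m^4$ values. So it is constant on a set of $\Omega_d(N^{2-4/d})$ pairs. Read the vectors as integers in base $2m$, to obtain a subset of $[N]^2$.

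A skew corner would come from pairs $(u,v),(u,v'),(u',v'')$ with $u'\ne u$ and with $u'-u=v'-v$ as integers. This equation also holds for the vectors, since in each coordinate its sides differ by less than $2m$. Then $u'-u$ is orthogonal to $u$, and $\|u'\|=\|u\|$ forces $u'=u$, a contradiction. As $d$ is arbitrary, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Propositions~\ref{prop:sdpp} and~\ref{prop:beker}, Conjecture~\ref{conj:two} gives STPP constructions of volume at least $N^{4-o(1)}$ in groups $H$ of order at most $N^{3+o(1)}$. Fix one whose volume is at least $|H|^{4/3-\varepsilon}$, and apply Corollary~\ref{cor:transfer}.
\end{proof}

\begin{remark}
The same proof gives $\Val(\Z_n)\ge\Omega(n^{6/5})$ unconditionally. Following \cite[Proposition 4.5]{cksu}, for each $\ell$-subset $I$ of $[2\ell]$ let $P_I$ and $Q_I$ consist of the vectors in $\Z_6^{2\ell}$ whose supports are exactly $I$ and its complement, respectively. These pairs have the SDPP, since an element of $P_K-Q_J$ has full support exactly when $J=K$, and in that case it determines its two terms. Here $N=\binom{2\ell}{\ell}$ and $L=5^{2\ell}$. We obtain volume at least $20^{2\ell-o(\ell)}$ in a group of order at most $12^{2\ell}$, and $20^5>12^6$. We do not know whether the exponent $4/3$ can be reached unconditionally.
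\end{remark}

\subsection{The relaxation to skew corners}\label{sec:relax}

Pratt compares $\Val(\Z_n)$ with $s(n)$ through several problems on a triangular grid. The comparison can be made in one step.

\begin{proposition}\label{prop:relax}
$s(n)\ge\Val(\Z_n)$.
\end{proposition}
\begin{proof}
Let $(A,B,C)$ attain $\Val(\Z_n)$. Identify $\Z_n$ with $[n]$, and let $S$ be the set of the $\Val(\Z_n)$ pairs $(a,b)$ that extend to a triangle. Suppose that $(a,b),(a,b+\delta),(a+\delta,b')\in S$, and put $c=-a-b-\delta$. Then $(a,b+\delta,c)$ is a triangle, and hence so is $(a+\delta,b,c)$. Thus $a$ and $a+\delta$ are both common neighbors of $b$ and $c$. So $\delta\equiv0\pmod n$, and since $|\delta|<n$ we have $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Combine Proposition~\ref{prop:relax} with Theorem~\ref{thm:one} for part 1, and with Theorem~\ref{thm:two} for part 2.
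\end{proof}

A reader who wants only Theorem~\ref{thm:skew} needs only the next proposition. As $\log_23>4/3$, it refutes both hypotheses at once.

\begin{proposition}\label{prop:binary}
$s(n)\ge\Omega(n^{\log_23}/\log n)$.
\end{proposition}
\begin{proof}
Let $k=\lfloor\log_8n\rfloor$. Let $S$ consist of the pairs of positive integers below $8^k$ whose binary expansions have $k$ ones each, in disjoint positions. Then $|S|=(3k)!/k!^3=\Theta(27^k/k)$. Suppose that $(x,y),(x,y+\delta),(x+\delta,y')\in S$, and consider
\[
x+(y+\delta)=(x+\delta)+y.
\]
The sum on the left has $2k$ ones, among them those of $x$. Every carry lowers the number of ones, so the sum on the right has no carries. Each one of $x$ is therefore a one of $x+\delta$ or of $y$, and it is not a one of $y$. As $x$ and $x+\delta$ both have $k$ ones, $\delta=0$.
\end{proof}

In vector terms this is a set of Beker's type, with $u,v\in\{0,1\}^{3k}$ and $\langle u,v\rangle=0$. The gain comes from reading it in base $2$, with no room left for carries. Green \cite{green} controls the carries in the same displayed identity, by a different condition, to construct corner-free sets.

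\section{Acknowledgments}

The quantity $\Val$, its connection with the STPP and with skew corners, and the theorems reproved here are due to Pratt. References to numbered statements in \cite{pratt} follow the arXiv version.

\end{document}
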